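\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tv}{\underline{t}}
\newcommand{\amax}{\overline{\alpha}}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Dimension maximizing measures via energy]{An energy proof of the existence of dimension maximizing measures for self-affine systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any and Rams proved that, for almost every tuple in two natural classes of positive $2\times2$ matrices and for all translations giving strong separation, the dimension of the K\"aenm\"aki measure equals the affinity dimension. We give a short proof by a direct estimate of the Riesz energy. It needs no Ledrappier-Young formula, no projection theorem and no ergodic theorem. The main observation is that the Fourier transform exchanges the exponents $s$ and $2-s$ in a way that matches the singular value function.
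\end{abstract}

\maketitle

\section{Introduction and Statements}

Fix $N\geq2$ and a tuple $\A=(A_1,\dots,A_N)$ of invertible $2\times2$ matrices of Euclidean operator norm less than one. Translations $\tv_1,\dots,\tv_N\in\R^2$ determine the \emph{iterated function system} $\Phi=\{f_i:x\mapsto A_ix+\tv_i\}_{i=1}^N$. Its \emph{attractor} is the non-empty compact set $\Lambda$ with $\Lambda=\bigcup_if_i(\Lambda)$. If this union is disjoint then $\Phi$ satisfies the \emph{strong separation condition} (SSC).

We write $\dim_H$ and $\dim_B$ for the Hausdorff and box dimensions, and for a measure $\nu$ we put $\dim_H\nu=\inf\{\dim_HE:E\text{ Borel},\ \nu(E)>0\}$. The singular values of a matrix $A$ are $\alpha_1(A)=\|A\|$ and $\alpha_2(A)=\|A^{-1}\|^{-1}=|\det A|/\|A\|$, and its \emph{singular value function} is
\begin{equation}\label{esvf}
\phi^s(A):=\begin{cases}
\|A\|^s & 0\leq s\leq1,\\
\|A\|^{2-s}|\det A|^{s-1} & 1<s\leq2,\\
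|\det A|^{s/2} & s>2.
\end{cases}
\end{equation}
The \emph{affinity dimension} $s_0=s_0(\A)>0$ is the only zero of the strictly decreasing function
\[
P_{\A}(s):=\lim_{n\to\infty}\frac1n\log\sum_{i_1,\dots,i_n=1}^N\phi^s(A_{i_1}\cdots A_{i_n}).
\]
Falconer~\cite{F} proved that the upper box dimension always satisfies
\begin{equation}\label{eupper}
\overline{\dim}_B\Lambda\leq s_0.
\end{equation}
By \cite{F} and Solomyak~\cite{S}, if all the norms are less than $1/2$ then $\dim_H\Lambda=\min\{2,s_0\}$ for almost all translations, and K\"aenm\"aki~\cite{K} found an invariant measure that attains this value. Hueter and Lalley~\cite{HL}, B\'ar\'any~\cite{B}, and Falconer and Kempton~\cite{FK} gave sufficient conditions for individual systems.

B\'ar\'any and Rams~\cite{BR} obtained a result for almost all matrices instead. For a matrix $A$ with rows $(a,b)$ and $(c,d)$ let $\tn{A}:=\min\{|a|+|b|,|c|+|d|\}$. Let $\mathfrak M$ be the set of matrices whose entries are all positive or all negative, and for which
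\[
0<\frac{|\det A|}{\tn{A}^2}<\frac12\quad\text{and}\quad\|A\|<1.
\]
Put
\[
\mathfrak N:=\{A\in\mathfrak M:\|A^{-1}\|\|A\|^2\leq1\}\quad\text{and}\quad\mathfrak O_N:=\{\A\in\mathfrak M^N:s_0(\A)>3/2\}.
\]
The \emph{K\"aenm\"aki measure} $\nu^K$ is the natural projection to $\Lambda$ of the Gibbs measure of $\phi^{s_0}$, which is recalled in Lemma~\ref{lgibbs}.

\begin{theorem}\label{tmain}
For $\mathcal L_{4N}$-almost every $\A\in\mathfrak N^N\cup\mathfrak O_N$ the following holds. For all translations $\tv_1,\dots,\tv_N$ such that $\Phi$ satisfies the SSC,
\[
\dim_H\nu^K=\dim_H\Lambda=\dim_B\Lambda=s_0(\A).
\]
\end{theorem}

With $5/3$ in place of $3/2$ this is \cite[Theorem~1.1]{BR}. It is remarked there that a theorem of Rapaport~\cite{Ra} lowers the bound to $3/2$. Thus the statement is known, and the purpose of this paper is to prove it simply.

The proof in \cite{BR} extends the Ledrappier-Young formula of \cite{B} to Gibbs measures, computes the dimension of the distribution of the strong stable directions, and then applies bounds for the exceptional sets of projections. Morris and Shmerkin~\cite{MS} reached similar conclusions about $\Lambda$ under exponential separation of the matrices. The equality $\dim_H\Lambda=s_0$ is now known far more generally, by the work of B\'ar\'any, Hochman and Rapaport~\cite{BHR}; see also the recent proof of Cohen, Shmerkin, Wang and Zakharov~\cite{CSWZ}, and Li, Pan and Zhang~\cite{LPZ} for all dimensions. These three papers combine the Ledrappier-Young formula with deep projection theorems. We do not recover their generality. On the other hand, apart from \eqref{eupper} we quote only textbook facts about energies, which are listed in Section~\ref{sp}.

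The closest earlier argument is that of Fraser and Kempton~\cite{FrK}. They bound the energy of $\nu^K$ by a sum over words, which they control uniformly in a direction. They assume $s_0\leq1$ and a bound on the overlaps of the projective system, and they explain why their estimate gives nothing for $s_0>1$. We add two things. First, on the Fourier side the $s$-energy with $s>1$ leads to the same sum with exponent $2-s$ (Lemma~\ref{ldual}). Second, the uniform bound is needed only after a few words have been discarded, and in this form it follows from an elementary transversality estimate.

The exponent $2-s$ is familiar from Falconer's bound for exceptional projections~\cite{F82}. Our recursion for the energy is in the spirit of the inequalities of Tsujii~\cite{T} and of Avila, Gou\"ezel and Tsujii~\cite{AGT} for solenoidal attractors. The perturbation of the matrices in Section~\ref{st} and the comparison of the measures at nearby parameters come from \cite{BR}. The derivative estimate there is the usual one for translated contractions, see Simon, Solomyak and Urba\'nski~\cite{SSU}. We include the proofs.

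\subsection*{Structure of the paper}
Section~\ref{sp} contains the notation and the construction of the Gibbs measure. In Section~\ref{se} we show that a non-concentration condition on the matrices bounds $\dim_H\nu^K$ from below. In Section~\ref{st} we verify this condition for typical matrices. Theorem~\ref{tmain} is deduced in Section~\ref{sm}.

\section{Preliminaries}\label{sp}

Throughout, $\A\in\mathfrak M^N$. Let $\Sigma=\{1,\dots,N\}^{\N}$, with left shift $\sigma$, and let $\Sigma_n$ be the set of words of length $n\geq0$. For $w=w_1\dots w_n$, let $[w]\subset\Sigma$ be the corresponding cylinder, and put
\[
A_w:=A_{w_1}\cdots A_{w_n},\qquad f_w:=f_{w_1}\circ\dots\circ f_{w_n},\qquad\rho_w:=\frac{\alpha_2(A_w)}{\alpha_1(A_w)}.
\]
The natural projection $\pi:\Sigma\to\Lambda$ is $\pi(\mathbf i)=\lim_nf_{i_1\dots i_n}(0)$. With $\amin:=\min_i\alpha_2(A_i)$ and $\amax:=\max_i\alpha_1(A_i)$ we have
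\begin{equation}\label{eexp}
\amin^{\delta n}\phi^s(A_w)\leq\phi^{s+\delta}(A_w)\leq\amax^{\delta n}\phi^s(A_w)\quad\text{for }w\in\Sigma_n\text{ and }s,\delta\geq0.
\end{equation}
The letter $C$ denotes positive constants, which may change from line to line but never depend on words, their lengths or directions. We write $a\asymp b$ if $C^{-1}b\leq a\leq Cb$.

The next lemma is standard, see for instance Feng and Lau~\cite{FL}.

\begin{lemma}\label{lgibbs}
There is a $\sigma$-invariant probability measure $\mu$ on $\Sigma$ such that the numbers $\mu_w:=\mu([w])$ satisfy
\begin{equation}\label{egibbs}
\mu_w\asymp\phi^{s_0}(A_w)\quad\text{and}\quad\mu_{uw}\asymp\mu_u\mu_w\quad\text{for all words }u,w.
\end{equation}
\end{lemma}

\begin{proof}
Signs do not affect $\phi^{s_0}$, so let the $A_i$ be positive. For a non-empty word $w$, the two entries in a column of $A_w$ are comparable because of the first factor, and the two entries in a row because of the last. So all entries are $\asymp\|A_w\|$. Hence $\|A_uA_w\|\asymp\|A_u\|\|A_w\|$, and by \eqref{esvf} the same is true of $\phi^{s_0}$. The sums $Z_n:=\sum_{w\in\Sigma_n}\phi^{s_0}(A_w)$ therefore satisfy $Z_{n+k}\asymp Z_nZ_k$. As $P_\A(s_0)=0$, Fekete's lemma gives $Z_n\asymp1$.

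Take probability measures $m_n$ with $m_n([w])=\phi^{s_0}(A_w)/Z_n$ for $w\in\Sigma_n$. Then $m_n(\sigma^{-k}[w])\asymp\phi^{s_0}(A_w)$ whenever $k+|w|\leq n$. Any weak limit point of $\frac1n\sum_{k<n}\sigma^k_*m_n$ has the required properties.
\end{proof}

We set $\nu^K:=\pi_*\mu$. Any two measures satisfying \eqref{egibbs} are equivalent, so our results apply to the K\"aenm\"aki measure as defined in \cite[Section~2]{BR}.

Suppose that the SSC holds. If $X$ is a sufficiently small closed neighbourhood $\{x:\operatorname{dist}(x,\Lambda)\leq\delta\}$ of $\Lambda$, then the sets $f_i(X)$ are disjoint compact subsets of $X$. Consequently,
\begin{equation}\label{esep}
\operatorname{dist}(f_u(X),f_w(X))\geq C^{-1}\amin^k\quad\text{for distinct }u,w\in\Sigma_k.
\end{equation}
Comparing areas gives $\sum_i|\det A_i|\leq1$, so $s_0\leq2$.

For $0<s<2$, the \emph{$s$-energy} of a finite, compactly supported measure $m$ on $\R^2$ is
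\[
I_s(m):=\iint|x-y|^{-s}\,dm(x)\,dm(y).
\]
It is lower semicontinuous under weak convergence. If $I_s(m)<\infty$ and $m(E)>0$ then $\dim_HE\geq s$, see \cite[Chapter~8]{M}. Finally, by \cite[Lemma~12.12]{M}, there is a constant $c_s>0$ such that
\begin{equation}\label{efourier}
I_s(m)=c_s\int_{\R^2}|\xi|^{s-2}|\widehat m(\xi)|^2\,d\xi.
\end{equation}
For $z=(z_1,z_2)\in\R^2$ we write $z^\perp=(-z_2,z_1)$.

\section{Energy estimate for the K\"aenm\"aki measure}\label{se}

The following condition says that no direction is contracted unusually strongly by many of the products $A_w$. It does not involve the translations.

\begin{definition}\label{dnc}
Let $0<\beta<1$. We call $\A$ \textnormal{$\beta$-non-concentrated} if for every $\eps>0$ there are sets $G_n\subset\Sigma_n$, $n\geq1$, and a constant $C$ such that
\begin{equation}\label{ebad}
\sum_{n=1}^\infty\ \sum_{w\in\Sigma_n\setminus G_n}\mu_w<\infty
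\end{equation}
and
\begin{equation}\label{egood}
\sum_{w\in G_n}\mu_w\left(\frac{\|A_w\|}{|A_wz|}\right)^\beta\leq Ce^{\eps n}\quad\text{for every $n\geq1$ and every unit vector $z$.}
\end{equation}
\end{definition}

\begin{theorem}\label{tenergy}
Assume the SSC. Let $0<s<s_0$, $s\neq1$, and $\beta=\min\{s,2-s\}$. If $\A$ is $\beta$-non-concentrated then $\dim_H\nu^K\geq s$.
\end{theorem}

The link between \eqref{egood} and the energy is an exact identity.

\begin{lemma}\label{ldual}
Let $0<s<2$, $\beta=\min\{s,2-s\}$ and $I_s(m)<\infty$. There is a measure $\omega$ on the unit circle, of total mass $I_s(m)$, such that for every invertible matrix $A$,
\[
\phi^s(A)\,I_s(A_*m)=\int\left(\frac{\|A\|}{|Az|}\right)^\beta d\omega(z).
\]
\end{lemma}

\begin{proof}
If $s\leq1$, let $\omega$ be the image of $|x-y|^{-s}dm(x)dm(y)$ under $(x,y)\mapsto(x-y)/|x-y|$. The identity is then the definition of $I_s(A_*m)$.

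Let $s>1$. We have $\widehat{A_*m}(\xi)=\widehat m(A^T\xi)$ and, for $2\times2$ matrices, $|(A^T)^{-1}\xi|=|A\xi^\perp|/|\det A|$. A change of variables in \eqref{efourier} gives
\[
I_s(A_*m)=c_s|\det A|^{1-s}\int|A\xi^\perp|^{s-2}|\widehat m(\xi)|^2\,d\xi.
\]
Multiply by $\phi^s(A)=|\det A|^{s-1}\|A\|^{2-s}$, and let $\omega$ be the image of $c_s|\xi|^{s-2}|\widehat m(\xi)|^2d\xi$ under $\xi\mapsto\xi^\perp/|\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tenergy}]
Choose $\eps>0$ with $\theta:=e^\eps\amax^{s_0-s}<1$, and take the sets $G_n$ from Definition~\ref{dnc}. Let $m$ be a measure on $X$ of mass at most one and of finite $s$-energy. In the energy of $\sum_{w\in G_k}\mu_w(f_w)_*m$, the pairs of distinct words contribute at most $C\amin^{-sk}$, by \eqref{esep}. By \eqref{egibbs}, \eqref{eexp}, Lemma~\ref{ldual} and \eqref{egood}, the remaining terms contribute
\[
\sum_{w\in G_k}\mu_w^2I_s((A_w)_*m)\leq C\amax^{(s_0-s)k}\sum_{w\in G_k}\mu_w\phi^s(A_w)I_s((A_w)_*m)\leq C\theta^kI_s(m).
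\]
Thus, with $C$ independent of $m$,
\begin{equation}\label{erec}
I_s\Big(\sum_{w\in G_k}\mu_w(f_w)_*m\Big)\leq C\amin^{-sk}+C\theta^kI_s(m).
\end{equation}

We iterate this along blocks of increasing length. For $1\leq k\leq l$ let $W_{k,l}$ be the set of concatenations $G_kG_{k+1}\cdots G_{l-1}$; the set $W_{l,l}$ consists of the empty word. Let $\lambda$ be the normalised Lebesgue measure on $X$, so that $I_s(\lambda)<\infty$, and put
\[
\nu_{k,l}:=\sum_{w\in W_{k,l}}\mu_w(f_w)_*\lambda.
\]
These are measures on $X$ of mass at most one and of finite $s$-energy. For $k<l$, \eqref{egibbs} gives $\nu_{k,l}\leq C\sum_{w\in G_k}\mu_w(f_w)_*\nu_{k+1,l}$. So by \eqref{erec} the numbers $J_{k,l}:=\amin^{sk}I_s(\nu_{k,l})$ satisfy
\[
J_{k,l}\leq C_1+C_1\theta^kJ_{k+1,l}\quad\text{and}\quad J_{l,l}\leq I_s(\lambda),
\]
with $C_1$ independent of $k$ and $l$. Choose $k_0$ with $C_1\theta^{k_0}\leq1/2$. Downward induction on $k$ shows that
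\begin{equation}\label ebounded
J_{k,l}\leq\max\{2C_1,I_s(\lambda)\}\quad\text{for all }k_0\leq k\leq l.
\end{equation}

Fix $k\geq k_0$. As $l\to\infty$, the sets $\bigcup_{w\in W_{k,l}}[w]$ decrease to the set $\Omega_k:=G_kG_{k+1}\cdots\subset\Sigma$. Both $(f_w)_*\lambda$ and $\pi_*(\mu|_{[w]})$ are carried by $f_w(X)$, whose diameter tends to zero uniformly as $|w|\to\infty$. Hence $\nu_{k,l}$ converges weakly to $\nu_k:=\pi_*(\mu|_{\Omega_k})$. The bound on $J_{k,l}$ and lower semicontinuity give $I_s(\nu_k)<\infty$.

By the invariance of $\mu$ and \eqref{ebad},
\[
\mu(\Sigma\setminus\Omega_k)\leq\sum_{n\geq k}\ \sum_{w\in\Sigma_n\setminus G_n}\mu_w\longrightarrow0\quad\text{as }k\to\infty.
\]
So if $\nu^K(E)>0$ then $\nu_k(E)>0$ for some $k\geq k_0$, and therefore $\dim_HE\geq s$.
\end{proof}

\section{Transversality and non-concentration of directions}\label{st}

\begin{theorem}\label{tnc}
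For $\mathcal L_{4N}$-almost every $\A\in\mathfrak M^N$ the following holds. If $0<\beta<1$ and
\begin{equation}\label{ehyp}
\phi^{s_0}(A_w)\leq\rho_w^\beta\quad\text{for every word }w,
\end{equation}
then $\A$ is $\beta$-non-concentrated.
\end{theorem}

Replacing $A_i$ by $-A_i$ preserves Lebesgue measure and changes neither \eqref{ehyp} nor Definition~\ref{dnc}. So in this section all the $A_i$ are positive.

Let $h(x):=(x,1-x)^T$ for $x\in[0,1]$. If $A$ is an invertible non-negative matrix with rows $(a,b)$ and $(c,d)$, then $A^Th(x)$ is a positive multiple of $h(S_A(x))$, where
\begin{equation}\label{eS}
S_A(x):=\frac{ax+c(1-x)}{(a+b)x+(c+d)(1-x)},\qquad S_A'(x)=\frac{\det A}{\big((a+b)x+(c+d)(1-x)\big)^2}.
\end{equation}
The row sums of $A$ lie between $\tn{A}$ and $\sqrt2\|A\|$, so
\begin{equation}\label{eder}
\frac{\alpha_2(A)}{2\alpha_1(A)}\leq|S_A'(x)|\leq\frac{|\det A|}{\tn{A}^2}\quad\text{on }[0,1].
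\end{equation}
Put $x_w:=S_{A_w}(1/2)\in[0,1]$. Since $S_{AB}=S_B\circ S_A$, we have $x_{wv}=S_{A_v}(x_w)$. Let $\Delta_n$ be the set of pairs $(u,w)\in\Sigma_n\times\Sigma_n$ whose \emph{last} letters differ.

\begin{lemma}\label{ltrans}
For almost every positive $\A\in\mathfrak M^N$, and for all $0<\beta<1$ and $\eps>0$, there is a constant $C$ such that
\[
T_n:=\sum_{(u,w)\in\Delta_n}\mu_u\mu_w|x_u-x_w|^{-\beta}\leq Ce^{\eps n}\quad\text{for every }n\geq1.
\]
\end{lemma}

\begin{proof}
The two row sums, the determinant and $\tau:=S_A(0)=c/(c+d)$ are smooth coordinates on the positive matrices: they determine $c$ and $d$, and then $a$ and $b$ through $\det A=a(c+d)-c(a+b)$. By \eqref{eS}, changing only $\tau$ adds a constant to $S_A$. The positive part of $\mathfrak M^N$ is open, so it is a countable union of closed cubes in these coordinates. Let $Q$ be one of them. By \eqref{eder}, there is $\gamma<1/2$ such that $|S_{A_k}'|\leq\gamma$ for all $k$ and all $\A\in Q$.

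Let $(u,w)\in\Delta_n$ have last letters $i$ and $j$, and put $\partial:=\partial/\partial\tau_i-\partial/\partial\tau_j$. For every word $v$ and every letter $k$,
\[
\partial x_{vk}=\partial\tau_k+S_{A_k}'(x_v)\,\partial x_v.
\]
Since $|\partial\tau_k|\leq1$, induction gives $|\partial x_v|\leq2$ for all $v$. Since $\partial\tau_i=1$ and $\partial\tau_j=-1$, it follows that $\partial(x_u-x_w)\geq2-4\gamma>0$ on $Q$. Integrating first along the lines in the direction of $\partial$, we obtain
\begin{equation}\label{eint}
\int_Q|x_u-x_w|^{-\beta}\leq C\int_{-1}^1|y|^{-\beta}dy<\infty,
\end{equation}
where $C$ depends only on $Q$.

The weights $\mu_w$ depend on $\A$, so we compare them with countably many fixed ones. For a tuple $\mathcal B$ of invertible positive matrices with rational entries and a rational $r>0$, let
\[
p_w:=\phi^r(B_w)\Big/\sum_{v\in\Sigma_n}\phi^r(B_v)\quad\text{for }w\in\Sigma_n.
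\]
By \eqref{eint}, the function
\begin{equation}\label{eseries}
\A\longmapsto\sum_{n=1}^\infty\frac1{n^2}\sum_{(u,w)\in\Delta_n}p_up_w|x_u-x_w|^{-\beta}
\end{equation}
is integrable over each cube $Q$. Hence, for almost every $\A$, it is finite for all $\mathcal B$, $r$ and rational $\beta\in(0,1)$. As $|x_u-x_w|\leq1$, it is then finite for all $\beta\in(0,1)$.

Fix such an $\A$ and let $\delta>0$. If $(\mathcal B,r)$ is close enough to $(\A,s_0)$ then
\[
e^{-\delta n}\leq\phi^r(B_w)/\phi^{s_0}(A_w)\leq e^{\delta n}\quad\text{for all $n$ and }w\in\Sigma_n.
\]
Indeed, entrywise inequalities $e^{-\eta}A_i\leq B_i\leq e^\eta A_i$ give $e^{-\eta n}\|A_w\|\leq\|B_w\|\leq e^{\eta n}\|A_w\|$ by positivity, determinants are multiplicative, and \eqref{eexp} accounts for the change of exponent. By \eqref{egibbs} we get $\mu_w\leq Ce^{2\delta n}p_w$. Since \eqref{eseries} is finite, $T_n\leq Cn^2e^{4\delta n}$. It remains to take $\delta<\eps/4$.
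\end{proof}

\begin{proof}[Proof of Theorem~\ref{tnc}]
Let $\A$ be as in Lemma~\ref{ltrans}, assume \eqref{ehyp}, and let $\eps>0$. For $u\in\Sigma_n$ define the potential
\[
V(u):=\sum_{w\in\Sigma_n}\mu_w\big(|x_u-x_w|+\rho_w\big)^{-\beta}.
\]
We first bound its mean. By \eqref{ehyp} and \eqref{egibbs},
\begin{equation}\label{ediag}
\sum_{v\in\Sigma_k}\mu_v^2\rho_v^{-\beta}\leq C\quad\text{for every }k\geq0.
\end{equation}
This takes care of the terms with $u=w$. If $u\neq w$, write $u=u'v$ and $w=w'v$, where $(u',w')\in\Delta_k$ and $v\in\Sigma_{n-k}$. Then $|x_u-x_w|\geq\frac12\rho_v|x_{u'}-x_{w'}|$ by \eqref{eder}, and $\mu_u\mu_w\leq C\mu_v^2\mu_{u'}\mu_{w'}$ by \eqref{egibbs}. So \eqref{ediag} and Lemma~\ref{ltrans} give
\[
\sum_{u\in\Sigma_n}\mu_uV(u)\leq C+C\sum_{k=1}^nT_k\sum_{v\in\Sigma_{n-k}}\mu_v^2\rho_v^{-\beta}\leq Ce^{\eps n/2}.
\]
Let $G_n:=\{u\in\Sigma_n:V(u)\leq e^{\eps n}\}$. By Markov's inequality $\sum_{u\in\Sigma_n\setminus G_n}\mu_u\leq Ce^{-\eps n/2}$, which proves \eqref{ebad}.

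To prove \eqref{egood} we use the nearest point argument from the maximum principle for potentials. We may assume that $G_n$ is non-empty. Fix a unit vector $z$, put $\ell(x):=\langle h(x),z\rangle$, and choose $u\in G_n$ for which $|\ell(x_u)|$ is smallest. The identity
\[
(x-y)z^\perp=\ell(x)h(y)-\ell(y)h(x)
\]
and the bound $|h|\leq1$ show that $|x_u-x_w|\leq2|\ell(x_w)|$ for every $w\in G_n$. The vector $A_w^T(1,1)^T$ equals $h(x_w)$ times the sum of the entries of $A_w$, and this sum is at least $\|A_w\|$. Hence $|\ell(x_w)|\leq\sqrt2\,|A_wz|/\|A_w\|$. Also $\rho_w\leq|A_wz|/\|A_w\|$. Together,
\[
|x_u-x_w|+\rho_w\leq4\,\frac{|A_wz|}{\|A_w\|}\quad\text{for every }w\in G_n.
\]
The sum in \eqref{egood} is therefore at most $4V(u)\leq4e^{\eps n}$.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{sm}

Let $\A\in\mathfrak N^N\cup\mathfrak O_N$ satisfy the conclusion of Theorem~\ref{tnc}, and take any translations for which the SSC holds. Recall that $s_0\leq2$. Let $0<s<s_0$ with $s\neq1$, and with $s>3/2$ if $\A\in\mathfrak O_N$. We check \eqref{ehyp} for $\beta=\min\{s,2-s\}\in(0,1)$.

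If $\A\in\mathfrak N^N$ then $\alpha_1(A_i)^2\leq\alpha_2(A_i)$ for every $i$. This passes to products, because $\alpha_1$ is submultiplicative and $\alpha_2$ is supermultiplicative. So $\alpha_1(A_w)\leq\rho_w$, and since $\beta<s_0$,
\[
\phi^{s_0}(A_w)\leq\phi^\beta(A_w)=\alpha_1(A_w)^\beta\leq\rho_w^\beta.
\]
If $\A\in\mathfrak O_N$ then $\beta<1/2$, and
\[
\phi^{s_0}(A_w)\leq\phi^{3/2}(A_w)=\alpha_1(A_w)^{3/2}\rho_w^{1/2}\leq\rho_w^\beta.
\]

In both cases $\A$ is $\beta$-non-concentrated by Theorem~\ref{tnc}, and so $\dim_H\nu^K\geq s$ by Theorem~\ref{tenergy}. Letting $s$ increase to $s_0$ and using \eqref{eupper}, we conclude that
\[
s_0\leq\dim_H\nu^K\leq\dim_H\Lambda\leq\underline{\dim}_B\Lambda\leq\overline{\dim}_B\Lambda\leq s_0.
\]
This completes the proof.\qed

\end{document}
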